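\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
\Large\textbf{Spiral Paths and the Converse to the Fluid Criterion\\ for Global Stability of Queueing Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A multiclass queueing network is stable under all non-idling policies if its fluid model is stable. We study the converse, which Gamarnik and Hasenbein proved for rate stability of networks with two stations. We prove it for any number of stations and for Markovian routing, under a distributional condition which holds for all phase-type laws. If some fluid path leaves the origin, then some nonpreemptive non-idling policy makes the number of jobs grow linearly, almost surely. The proof replaces the irregular parts of a fluid path by self-similar spirals, which random fluctuations are able to start. For acyclic routing, we deduce that the stochastic and fluid global stability regions agree off the boundary of the latter, which is a null set. On the boundary they can disagree. We give a Markovian network with three stations which has a periodic fluid path, yet empties in finite mean time under every non-idling policy.
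\end{abstract}


\section{Introduction and Main Results}

In this paper, we determine how far the fluid model of a multiclass queueing network characterizes global stability, that is, stability under every non-idling scheduling policy. A network can be unstable even though each station has nominal load less than one \cite{rs92}. The fluid model is the standard tool for ruling this out, so it matters whether an unstable fluid path always reflects an instability of the network itself.

The relation between the two models has two directions: (1) passing from stability of the fluid model to stability of the network, and (2) the converse. Direction (1) is well understood. After the work of Rybko and Stolyar \cite{rs92}, Dai \cite{dai95} and Stolyar \cite{sto95} showed that a stable fluid model yields positive recurrence. Chen \cite{chen95} showed that a weakly stable fluid model, one in which no path leaves the origin, yields rate stability. See Bramson \cite{bra08} for a survey.

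Less is known about direction (2). The instability criteria of Dai \cite{dai96}, Meyn \cite{meyn95} and Puhalskii and Rybko \cite{pr00} need more than a single unstable fluid path. For a fixed policy the converse is false, as shown by Bramson \cite{bra99}. Dai, Hasenbein and Vande Vate \cite{dhv04} found that stability under a fixed policy can even depend on the distributions beyond their means. For global stability, the closest result to ours is that of Gamarnik and Hasenbein \cite{gh05}. They consider networks with deterministic routes and two stations, whose fluid stability region was found by Dai and Vande Vate \cite{dvv00}. They prove that if the fluid model is not weakly stable, then some non-idling policy is not rate stable. Their policy tracks a fluid path with finitely many pieces. The finite decomposition property which supplies such a path is proved there for two stations only.

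This leaves two questions, which to our knowledge have remained open. Does the converse hold for more than two stations? Does it hold for positive recurrence in place of rate stability? Our main result answers the first. The terms are defined in Sections \ref{sec:net} and \ref{sec:fluid}.

\begin{theorem}\label{thm:main}
Consider a multiclass queueing network with any number of stations which satisfies Condition \ref{cond} of Section \ref{sec:net}. If its fluid model is not weakly stable, then there are a nonpreemptive non-idling policy and a constant $c>0$ such that, from every initial state,
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac{|Q(t)|}{t}\ge c\qquad\mbox{almost surely.}
\end{equation}
Hence the network is globally rate stable if and only if its fluid model is weakly stable.
\end{theorem}

Condition \ref{cond} holds for exponential, gamma and phase-type distributions. It asks for light tails, as does \cite{gh05}. It also asks for unbounded service times, which \cite{gh05} does not. Remark \ref{rem:det} shows that Theorem \ref{thm:main} is false if this second requirement is simply dropped. In the Markovian case the policy needs no memory:

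\begin{corollary}\label{cor:markov}
Suppose that arrivals are Poisson, service times are exponential, and the fluid model is not weakly stable. Then there is a preemptive non-idling policy, depending only on the current queue lengths, under which $|Q(t)|\to\infty$ with positive probability from some initial state.
\end{corollary}

The next two theorems answer the second question. We call the routing \emph{acyclic} if no job can visit a class twice. Jobs may still return to a station, so this covers re-entrant lines and all networks with deterministic routes.

\begin{theorem}\label{thm:region}
Fix the stations, the arrival rates and an acyclic routing matrix. Let $\cS$ and $\cW$ be the sets of mean service time vectors $m\in(0,\infty)^K$ for which the fluid model is stable and weakly stable, respectively. Then $\cS\subset\cW\subset\overline{\cS}$, and $\partial\cS$ has Lebesgue measure zero. In particular, if $m\notin\partial\cS$ and Condition \ref{cond} holds, then either the fluid model is stable or some non-idling policy satisfies \eqref{eq:growth}.
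\end{theorem}

\begin{theorem}\label{thm:example}
There is a network with three stations, five classes, deterministic routes, Poisson arrivals and exponential service times which has the following properties. Its fluid model is not stable. Under every non-idling policy, its expected time to empty is at most $|Q(0)|^2+C$, for a constant $C$.
\end{theorem}

Thus the converse for positive recurrence is true for almost all parameters, but not for all.

The idea behind Theorem \ref{thm:main} comes from the study of optimal paths of reflected Brownian motion by Liang and Hasenbein \cite{lh}. Using the scaling and merging properties of Avram, Dai and Hasenbein \cite{adh01}, they replace an ``exotic'' path with infinitely many pieces by a spiral made of rescaled copies of one piece. We do the same wherever a fluid path leaves a face of the orthant, and so avoid finite decompositions altogether. In \cite{lh} the repeating piece comes from rotational symmetry. Here it comes from the pigeonhole principle, because surplus jobs do no harm to a policy which seeks instability. Repeating a path of the whole network at growing scales is classical, and is used in \cite{rs92,gh05}. The new step is to build such a spiral at every face, by induction, and to start each one from a bounded number of jobs.

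Sections \ref{sec:net} and \ref{sec:fluid} describe the network and its fluid model. Section \ref{sec:prelim} introduces a notion of steering and lists its properties. In Section \ref{sec:exotic} we show that the network can be steered between the endpoints of any fluid path. Sections \ref{sec:policy}, \ref{sec:region} and \ref{sec:example} prove Theorems \ref{thm:main}, \ref{thm:region} and \ref{thm:example}, respectively. Three routine proofs are given in the Appendix.

\section{The Queueing Network}\label{sec:net}

There are $J$ single-server stations and $K$ job classes. Class $k$ is served at station $s(k)$. It receives jobs from outside according to a renewal process of rate $\alpha_k\ge0$, and its service times are i.i.d.\ with mean $m_k=1/\mu_k$. On completing service, a class $k$ job joins class $l$ with probability $P_{kl}$, and leaves with the remaining probability. All of these random variables are independent. We assume that $P$ has spectral radius less than one and that every class is used:
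$$\lambda=(I-P')^{-1}\alpha>0.$$
Inequalities between vectors, and the maximum $x\vee y$, are taken coordinate by coordinate. We put $|x|=\sum_k|x_k|$.

Let $Q_k(t)$ be the number of class $k$ jobs at time $t$. The \emph{state} consists of $Q(t)$, the classes in service, and the elapsed interarrival and service times. A \emph{policy} chooses the class served at each station, using only the past and possibly some independent randomization. Within a class, jobs are served in order of arrival. A preempted service is later resumed. The policy is \emph{non-idling} if each server works whenever its station holds a job.

\begin{definition}
The network is \emph{globally rate stable} if $Q(t)/t\to0$ almost surely, for every non-idling policy and every initial state.
\end{definition}

\begin{condition}\label{cond}
\begin{enumerate}[(a)]
\item Each interarrival or service time $\xi$ is positive, and $\Ex[(\xi-a)^2\mid\xi>a]$ is bounded over all $a\ge0$ with $\Prob(\xi>a)>0$.
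\item Each service time distribution has unbounded support.
\end{enumerate}
\end{condition}

Seen from any state, the future interarrival or service times of a class are i.i.d.\ apart from the first, which is a residual time. By part (a), its second moment is bounded uniformly in the state. Kolmogorov's maximal inequality therefore gives the following.

\begin{lemma}\label{lem:lln}
Fix $\eta,C>0$. With probability $1-O(1/n)$, uniformly in the initial state, the following hold for all classes $k,l$ and all $i\le Cn$. The sum of the next $i$ interarrival times of class $k$ is within $\eta n$ of $i/\alpha_k$, if $\alpha_k>0$. The sum of its next $i$ service times is within $\eta n$ of $im_k$. The number of its next $i$ departures which join class $l$ is within $\eta n$ of $iP_{kl}$.
\end{lemma}

In particular, for fixed $t>0$ and under any policy, with probability $1-O(1/n)$,
\begin{equation}\label{eq:speed}
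\mbox{each class $k$ completes at most $2\mu_ktn$ services in the next $\tfrac32tn$ units of time.}
\end{equation}

\section{Fluid Model and Stability Background}\label{sec:fluid}

Let $M=\mathrm{diag}(\mu)$. Below, $Z_k(t)$ is the amount of class $k$ fluid and $T_k(t)$ is the time devoted to it.

\begin{definition}[The Fluid Model]
A \emph{fluid path} is a pair $(Z,T)$ of continuous $\R^K_+$-valued functions, on $[0,\infty)$ or on an interval $[0,\theta]$, such that
\begin{align}
&Z(t)-Z(r)=\alpha(t-r)-(I-P')M\big(T(t)-T(r)\big)\quad\mbox{for }r\le t,\label{eq:f1}\\
&T(0)=0,\mbox{ and all }T_k\mbox{ and }Y_j(t)=t-\textstyle\sum_{s(k)=j}T_k(t)\mbox{ are nondecreasing},\label{eq:f2}\\
&Y_j\mbox{ is constant on any interval on which }\textstyle\sum_{s(k)=j}Z_k>0.\label{eq:f3}
\end{align}
The fluid model is \emph{weakly stable} if $Z(0)=0$ implies $Z\equiv0$. It is \emph{stable} if there is a $t_0$ such that every fluid path has $Z(t)=0$ for $t\ge t_0|Z(0)|$.
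\end{definition}

Fluid paths share a common Lipschitz constant. The known results in direction (1) are as follows. Only part (a) is used in our proofs.

\begin{theorem}[Chen \cite{chen95}, Dai \cite{dai95}]\label{thm:known}
\begin{enumerate}[(a)]
\item If the fluid model is weakly stable, then the network is globally rate stable.
\item Suppose that the fluid model is stable and that the interarrival times are unbounded and spread out. Then the network is positive Harris recurrent under every non-idling policy having a Markovian description as in \cite{dai95,bra08}.
\end{enumerate}
\end{theorem}

It is convenient to allow fluid to be discarded.

\begin{definition}
A \emph{subsolution} is a pair $(Z,T)$ of continuous $\R^K_+$-valued functions satisfying \eqref{eq:f2}, \eqref{eq:f3}, and \eqref{eq:f1} with ``$\le$'' in place of ``$=$''.
\end{definition}

Both fluid paths and subsolutions are preserved by time shifts, concatenation, locally uniform limits, and the scaling $(Z,T)\mapsto(cZ(\cdot/c),cT(\cdot/c))$.

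\section{Steering Preliminaries}\label{sec:prelim}

Condition \ref{cond} is assumed in this section and the next two. A \emph{plan} is a nonpreemptive non-idling policy together with a stopping time, called its duration. A plan may be started from any state, and it lets the services in progress finish. Thus plans can be run one after another.

\begin{definition}[Steering]\label{def:steer}
Let $x,y\in\R^K_+$ and $t\ge0$. We write $x\to_ty$ if for every $\epsilon\in(0,1)$ there is a constant $C$ with the following property. For every real $n>0$ there is a plan of duration at most $n(t+\epsilon)$ which, from every state with $Q\ge nx$, ends with
$$Q\ge(1-\epsilon)ny$$
with probability at least $1-Cn^{-1/2}$. We call $n$ the \emph{scale} and $\epsilon$ the \emph{tolerance} of the plan.
\end{definition}

The definition involves only lower bounds on $Q$. The plan must work however many surplus jobs are present, and it need not stay close to any fluid path.

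\begin{lemma}\label{lem:prop}
\begin{enumerate}
\item (Monotonicity) We have $x\to_0x$. If $x\to_ty$, $x'\ge x$, $0\le y'\le y$ and $t'\ge t$, then $x'\to_{t'}y'$.
\item (Scaling) If $x\to_ty$ and $c>0$, then $cx\to_{ct}cy$.
\item (Merging) If $x\to_ry$ and $y\to_tz$, then $x\to_{r+t}z$.
\item (Limits) If $x\to_{t_i}y^i$ for all $i$, and $(t_i,y^i)$ converges to $(t,y)$, then $x\to_ty$.
\item (Spare Jobs) If $x\to_ty$ with $t>0$, and $z\ge x$, then $z\to_t y\vee(z-2t\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 are immediate. For part 3, run the first plan at scale $n$ and the second at scale $(1-\epsilon)n$. For part 4, note that $y^i\ge(1-\epsilon)y$ and $t_i\le t+\epsilon$ for some $i$. For part 5, take $\epsilon\le t/2$ and use \eqref{eq:speed}.
\end{proof}

All of our plans are assembled from those in the next two lemmas, which are proved in the Appendix. The first uses weighted round robin service.

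\begin{lemma}[Straight Segments]\label{lem:straight}
Let $x,y\in\R^K_+$ have the same support $B$, and let $t>0$. Suppose that $u\in\R^K_+$ satisfies $\sum_{s(k)=j}u_k\le1$ for every station $j$, with equality if $j$ serves a class in $B$. If
\begin{equation}\label{eq:straight}
y-x\le t\big(\alpha-(I-P')Mu\big),
\end{equation}
then $x\to_ty$.
\end{lemma}

\begin{lemma}[Seeds]\label{lem:seed}
For every $N$ there are $q>0$ and a plan of fixed finite duration which, from every state, ends with at least $N$ jobs in each class with probability at least $q$.
\end{lemma}

Condition \ref{cond}(b) is used only in Lemma \ref{lem:seed}.

\section{Replacing Exotic Paths by Spirals}\label{sec:exotic}

A fluid path can leave a face of the orthant through infinitely many ever smaller pieces, in which stations fill and empty in no regular pattern. Errors may be amplified in each piece, and the smallest pieces involve less than one job. We therefore do not track such a path. We extract one piece along which the small coordinates triple, and repeat it at geometrically growing scales. In the next lemma, $a$ represents the small coordinates and $b$ a reserve of jobs in the other classes.

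\begin{lemma}[The Spiral Lemma]\label{lem:spiral}
Let $a,b\in\R^K_+$ have disjoint supports, and suppose that $a+b\to_t3a$. Then $Cb\to_Ca$ for some $C>0$.
\end{lemma}

\begin{proof}
Apply Definition \ref{def:steer} with tolerance $1/3$ and scale $2^i$, and call the resulting plan \emph{turn} $i$. It lasts at most $2^i(t+1)$. If it starts with $Q\ge2^i(a+b)$, then it meets the target $Q\ge2^{i+1}a$ except with probability at most $C_02^{-i/2}$. Fix $i_0\ge0$ with $\sum_{i\ge i_0}C_02^{-i/2}\le1/2$. Lemma \ref{lem:seed} gives a seed plan, of duration $t_0$, which meets the target $Q\ge2^{i_0}a$ with probability at least $q$.

It suffices to treat large $n$. Define $L>i_0$ by $2^{L-1}<n\le2^L$. An \emph{attempt} consists of the seed plan followed by turns $i_0,\ldots,L-1$. It \emph{fails} as soon as one of these plans misses its target, and a new attempt then begins. The procedure ends when turn $L-1$ meets its target. It also ends if the inequality $Q\ge nb$ is violated when a turn is due to begin. Since $a$ and $b$ have disjoint supports, every turn $i$ which is actually run starts with $Q\ge2^i(a+b)$.

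Given the past, an attempt ends the procedure with probability at least $q/2$. So the expected number of attempts is at most $2/q$. An attempt which goes no further than turn $i$ lasts at most $C_12^i$, where $C_1=t_0+2(t+1)$. Given the past, the expectation of the length of an attempt, counted only if it fails, is therefore at most
$$t_0+\sum_{i=i_0}^{L-1}C_02^{-i/2}\,C_12^i=O(n^{1/2}).$$
Hence the total length of the failed attempts has expectation $O(n^{1/2})$. By Markov's inequality, it exceeds $n$ with probability $O(n^{-1/2})$. The final attempt lasts at most $C_1n$. Put $C_2=C_1+1$ and cut the procedure off at time $C_2n$. With probability $1-O(n^{-1/2})$ it has ended by then.

Finally, choose $C\ge C_2$ with $(C-1)b_k\ge2\mu_kC_2$ whenever $b_k>0$. If initially $Q\ge Cnb$, then by \eqref{eq:speed} we have $Q\ge nb$ up to time $C_2n$, with probability $1-O(1/n)$. On this event the procedure can end only with $Q\ge2^La\ge na$.
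\end{proof}

We can now prove the result on which Theorems \ref{thm:main} and \ref{thm:region} rest.

\begin{theorem}[Steering Along Subsolutions]\label{thm:follow}
If $(Z,T)$ is a subsolution on $[0,\theta]$, then $Z(0)\to_\theta Z(\theta)$.
\end{theorem}

\begin{proof}
Let $H$ be the set of classes $k$ such that $Z_k$ vanishes somewhere on $[0,\theta]$, and let $B$ be its complement. We use induction on the size of $H$. Define the face
$$F_H=\{z\in\R^K_+:z_k=0\mbox{ for all }k\in H\}.$$
When $H$ is empty, the whole path lies in $F_H$ and Step 2 alone gives the result.

\textbf{Step 1. Away from the face.} Suppose that $Z$ avoids $F_H$ on $[r,t]$. Each point of $[r,t]$ has a neighborhood on which some fixed coordinate in $H$ is positive. By compactness, $[r,t]$ splits into finitely many closed intervals, on each of which the set of coordinates that vanish somewhere is a proper subset of $H$. The induction hypothesis and merging give
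\begin{equation}\label{eq:away}
Z(r)\to_{t-r}Z(t).
\end{equation}
We may thus assume that $Z$ meets $F_H$. Let $\sigma\le\tau$ be the first and last times at which it does so. If $\sigma>0$, take $r=0$ and let $t$ increase to $\sigma$ in \eqref{eq:away}. The limit property gives $Z(0)\to_\sigma Z(\sigma)$.

\textbf{Step 2. Between visits to the face.} Suppose that $\sigma<\tau$. Both $Z(\sigma)$ and $Z(\tau)$ have support $B$. Put $u=(T(\tau)-T(\sigma))/(\tau-\sigma)$. A station which serves a class in $B$ is never empty, so it never idles, by \eqref{eq:f3}. The hypotheses of Lemma \ref{lem:straight} hold, and we obtain $Z(\sigma)\to_{\tau-\sigma}Z(\tau)$.

\textbf{Step 3. Leaving the face.} Suppose that $\tau<\theta$. There are finitely many possible supports. Hence we can find times $t_1>t_2>\cdots$ in $(\tau,\theta]$, converging to $\tau$, such that all the vectors $Z(t_i)$ have the same support. Write $Z(t_i)=a^i+b^i$, with $a^i$ supported in $H$ and $b^i$ supported in $B$. Then $a^i$ converges to $0$ and $b^i$ converges to $Z(\tau)$.

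Since the $a^i$ have a common support, we can fix $i$ with $a^1\ge3a^i$. Put $a=a^i$ and $b=b^i$. By \eqref{eq:away} on $[t_i,t_1]$ and monotonicity, $a+b\to_{t_1-t_i}3a$. The Spiral Lemma and scaling give
$$\delta Cb\to_{\delta C}\delta a\qquad\mbox{for all }\delta>0.$$
The coordinates of $Z(\tau)$ in $B$ are positive, so $Z(\tau)\ge\delta Cb$ for small $\delta$. By the spare jobs property, there is a constant $C'>0$ such that, for all small $\delta$,
$$Z(\tau)\to_{\delta C}\delta a+(1-C'\delta)Z(\tau).$$
For fixed $\delta$ and large $j$, we have $\delta a\ge a^j$ and $(1-C'\delta)Z(\tau)\ge(1-2C'\delta)b^j$. The right-hand side above is then at least $(1-2C'\delta)Z(t_j)$. Now apply \eqref{eq:away} on $[t_j,\theta]$, scaled by $1-2C'\delta$, and merge. This yields
$$Z(\tau)\to_{\delta C+\theta-\tau}(1-2C'\delta)Z(\theta).$$
Letting $\delta$ decrease to $0$, we get $Z(\tau)\to_{\theta-\tau}Z(\theta)$.

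Merging the conclusions of the three steps completes the induction.
\end{proof}

\section{An Unstable Policy}\label{sec:policy}

The policy is one more spiral, which is never stopped.

\begin{theorem}\label{thm:policy}
If there is a subsolution with $Z(0)=0$ and $Z(\theta)\ne0$, then there are a nonpreemptive non-idling policy and a constant $c>0$ such that \eqref{eq:growth} holds from every initial state.
\end{theorem}

\begin{proof}
After a time shift, we may assume that $Z\ne0$ on $(0,\theta]$. As in Step 3 above, there are times $0<\sigma<\tau$ with $Z(\tau)\ge3Z(\sigma)$. Put $x=Z(\sigma)$ and $\nu=\min_{[\sigma,\tau]}|Z|>0$. Divide $[\sigma,\tau]$ into $r$ intervals of equal length $h$, where $2|\mu|h\le\nu/3$. Choose $\epsilon\le h/2$ in $(0,1)$ with $(1-\epsilon)^r\ge2/3$.

Theorem \ref{thm:follow} gives plans of tolerance $\epsilon$ for each of the $r$ intervals. A \emph{round of size} $n$ runs these in order, at scales $n,(1-\epsilon)n,\ldots,(1-\epsilon)^{r-1}n$. Each plan lasts at most $\frac32hn$, so the round lasts at most $2(\tau-\sigma)n$. The round \emph{succeeds} if every plan meets its target and at most $2|\mu|hn$ services are completed during each plan. By \eqref{eq:speed}, a round which starts with $Q\ge nx$ fails with probability at most $C_0n^{-1/2}$. If it succeeds, then it ends with $Q\ge2nx$, and throughout the round
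\begin{equation}\label{eq:floor}
|Q|\ge\tfrac23\nu n-2|\mu|hn\ge\tfrac13\nu n.
\end{equation}

Fix $i_0\ge0$ with $\sum_{i\ge i_0}C_02^{-i/2}\le1/2$. The policy runs a seed plan with target $Q\ge2^{i_0}x$, and then rounds of sizes $2^{i_0},2^{i_0+1},\ldots$. After any failure it starts again with the seed plan. Given the past, each such attempt runs forever with probability at least $q/2$. So almost surely some attempt runs forever.

Let $t_*$ be the time at which its first round begins. Its rounds cover $[t_*,\infty)$, because $|Q|$ is bounded on bounded intervals. The round of size $2^i$ is over by time $t_*+4(\tau-\sigma)2^i$. Together with \eqref{eq:floor}, this gives \eqref{eq:growth} with $c=\nu/(12(\tau-\sigma))$.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:policy} and \ref{thm:known}(a). Corollary \ref{cor:markov} is deduced in the Appendix. Applying the same two theorems to the network with exponential distributions, we also obtain a statement about fluid models alone.

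\begin{corollary}\label{cor:sub}
If some subsolution has $Z(0)=0$ and $Z(\theta)\ne0$, then the fluid model is not weakly stable.
\end{corollary}

\begin{remark}\label{rem:det}
Consider the network of \cite{rs92}, in which two routes cross two stations in opposite directions. Let one job enter each route at each integer time, and let the two services on each route take exactly $0.1$ and $0.6$ units of time. The usual fluid cycle grows by the factor $0.6/0.4$ in each half turn. Extending it backwards to the origin shows that the fluid model is not weakly stable. Yet if the network starts empty, no job ever waits, under any non-idling policy. So Condition \ref{cond}(b) cannot be deleted from Theorem \ref{thm:main}.
\end{remark}

\section{The Global Stability Region}\label{sec:region}

To prove Theorem \ref{thm:region}, we must perturb a fluid model which is not stable into one which is not weakly stable. An arbitrary increase of the service times need not do this, since $\cS$ is not monotone in general \cite{dhv99}. We use a perturbation which amplifies the work carried by a job at each step of its route.

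\begin{lemma}[Amplification]\label{lem:amp}
Let $(\alpha,m,P)$ and $(\hat\alpha,\hat m,\hat P)$ be the data of two networks with the same classes and stations, and put $w_k=\hat m_k/m_k$. Suppose that, for some $c>1$,
\begin{equation}\label{eq:amp}
w_k\hat\alpha_k\ge c\,\alpha_k\qquad\mbox{and}\qquad w_k\hat P_{lk}\ge c\,w_lP_{lk}\qquad\mbox{for all }k,l.
\end{equation}
If the first fluid model is not stable, then the second is not weakly stable.
\end{lemma}

\begin{proof}
Let $(Z,T)$ be a fluid path of the first model. Let $D=MT$ and $A(t)=\alpha t+P'D(t)$ be its cumulative outflows and inflows. Define
\begin{equation}\label{eq:hat}
\hat Z_k=\frac{Z_k+(c-1)\min(Z_k,A_k)}{w_k}.
\end{equation}
Write $\Delta$ for the increment over an interval. Since $\Delta Z_k\le\Delta A_k$, we have $\Delta\min(Z_k,A_k)\le\Delta A_k$. Hence, by \eqref{eq:amp},
$$\Delta\hat Z_k\le\frac{c\,\Delta A_k-\Delta D_k}{w_k}\le\hat\alpha_k\Delta t+\sum_l\hat P_{lk}\frac{\Delta T_l}{\hat m_l}-\frac{\Delta T_k}{\hat m_k}.$$
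Also $\hat Z_k$ and $Z_k$ have the same zeros. So $(\hat Z,T)$ is a subsolution of the second model, with a Lipschitz constant depending only on the data. If the first model is not weakly stable, then Corollary \ref{cor:sub} finishes the proof. Assume from now on that it is weakly stable.

By compactness, the supremum of $|Z(1)|$ over fluid paths with $|Z(0)|\le\eta$ tends to $0$ with $\eta$. Moreover,
$$D(t)=\lambda t+(I-P')^{-1}\big(Z(0)-Z(t)\big).$$
By scaling, there is thus a constant $C$ such that every fluid path has $D(t)\ge\lambda t/2\ge Z(0)$ at $t=C|Z(0)|$. At this time $A(t)\ge Z(t)$. So the subsolution \eqref{eq:hat} leads from $Z(0)/w$ to $cZ(t)/w$, where division is coordinate by coordinate.

For a fluid path with $|Z(0)|=1$, put $t_0=0$ and $t_{j+1}=t_j+C|Z(t_j)|$. We claim that for every $i$, some such path has $|Z(t_i)|\ge1/2$. Otherwise, since $t_i$ is bounded, every path would halve its norm within a time proportional to that norm. It would then reach $0$ within a time proportional to $|Z(0)|$, and stay there by weak stability. The first model would be stable, contrary to assumption.

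Take such a path, and put $y_j=c^j|Z(t_j)|$ and $S_j=y_0+\cdots+y_j$. For each $j<i$, apply \eqref{eq:hat} to the shifted piece of the path on $[t_j,t_{j+1}]$, and scale the result by $c^j$. These pieces join up to form a subsolution of the second model, which equals $c^jZ(t_j)/w$ at time $CS_{j-1}$.

The Lipschitz property gives $y_{j+1}\le C_1y_j$ for a constant $C_1$. Fix $\delta\in(0,c-1)$ and $N>1$. If $i$ is large, then there is a $j\le i$ with
$$S_{j-1}\ge N\qquad\mbox{and}\qquad y_j\ge\delta S_{j-1},$$
for otherwise $c^i/2\le S_i\le(1+C_1)N(1+\delta)^i$. Scaling by $1/S_{j-1}$ gives a subsolution on $[0,C]$ whose initial norm is $O(1/N)$ and whose final norm is at least $\delta/\max_kw_k$. Let $N\to\infty$ and pass to a uniformly convergent subsequence. The limit is a subsolution which leaves the origin, and Corollary \ref{cor:sub} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:region}]
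Clearly $\cS\subset\cW$. Number the classes so that $P_{lk}>0$ implies $l<k$, and let $\mathcal V$ be the open cone $\{v:0<v_1<\cdots<v_K\}$. Write $me^v=(m_ke^{v_k})_k$. For $v\in\mathcal V$, the data $(\alpha,m,P)$ and $(\alpha,me^v,P)$ satisfy \eqref{eq:amp} for some $c>1$. Hence
\begin{equation}\label{eq:cone}
m\notin\cS\mbox{ and }v\in\mathcal V\quad\mbox{imply}\quad me^v\notin\cW.
\end{equation}
So if $m\in\cW$, then $me^{-v}\in\cS$ for all $v\in\mathcal V$, and therefore $m\in\overline\cS$.

Next, suppose that $m$ and $me^v$ both lie in $\partial\cS$, with $v\in\mathcal V$. Choose $m'\notin\cS$ near $m$ and $m''\in\cS$ near $me^v$. Then $m''=m'e^{v'}$ with $v'\in\mathcal V$, contradicting \eqref{eq:cone}. Thus, in logarithmic coordinates, the closed set $\partial\cS$ meets each line parallel to $(1,2,\ldots,K)$ at most once. By Fubini's theorem it is null. The last assertion now follows from Theorem \ref{thm:main}.
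\end{proof}

\section{A Stable Network with a Periodic Fluid Path}\label{sec:example}

We prove Theorem \ref{thm:example} by inserting a third station into a critical version of the network of \cite{rs92}. The stations are $\sA$, $\sB$ and $\sC$. The routes are $1\to2\to3$ and $4\to5$, each with Poisson arrivals of rate one. Service times are exponential, with the following data:
$$\begin{array}{l|ccccc}
\mbox{class}&1&2&3&4&5\\ \hline
\mbox{station}&\sA&\sC&\sB&\sB&\sA\\
\mbox{service rate}&4&2&2&4&2
\end{array}$$

We first exhibit a periodic fluid path, starting from $Z(0)=(1,0,0,0,0)$. On $[0,1]$, station $\sA$ drains class 1 and then keeps it empty, while $\sC$ and $\sB$ work full time on classes 2 and 3. Thus
$$Z_1=(1-3t)^+,\qquad Z_1+Z_2=1-t,\qquad Z_4=t,\qquad Z_3=Z_5=0.$$
On $[1,2]$, station $\sB$ drains class 4 and then keeps it empty, while $\sA$ works full time on class 5. At time $1+t$,
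$$Z_4=(1-3t)^+,\qquad Z_4+Z_5=1-t,\qquad Z_1=t,\qquad Z_2=Z_3=0.$$
Hence $Z(2)=Z(0)$, and the fluid model is not stable.

In the first half of this cycle, class 3 brings exactly enough work to keep $\sB$ away from class 4. In the stochastic network with $n$ jobs, that supply falls short by an amount of order $\sqrt n$, and $\sB$ is forced to release class 4 jobs early. We show that no policy can recover this loss. Define
$$G_\sA=Q_1+Q_4+Q_5,\qquad G_\sB=Q_1+Q_2+Q_3+Q_4,\qquad G_\sC=Q_1+Q_2,$$
and $V=\max(G_\sA,G_\sB)$, so that $G_\sC\le V\le|Q|\le2V$. Lyapunov functions of this form go back to Botvich and Zamyatin \cite{bz92}.

\begin{lemma}\label{lem:drift}
Suppose that $V(0)=n$. Put $\ell=(\log n)^2$, $\kappa=\lceil\ell^2\rceil$ and $\theta=\kappa n$. Then, as $n\to\infty$, uniformly over non-idling policies and initial states,
$$\Prob\big(V(\theta)>n-\sqrt n\big)=O(n^{-10}).$$
\end{lemma}

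\begin{proof}
Let $E_1$ and $E_4$ be the arrival processes, and $E=E_1+E_4$. We generate the services by five more independent Poisson clocks, each of rate 2. A ring of $N_\sA$, $N_\sB$ or $N_\sC$ completes the job in service at that station, if there is one. The other two clocks are \emph{extra} clocks for classes 1 and 4. A ring of one of these completes a job only if its class is in service. For an interval $I$, let $E(I)$, $N_\sA(I)$, etc.\ be the number of points in $I$. Let $D_k(I)$ be the number of class $k$ completions in $I$. For $k=1,4$, let $X_k(I)$ be the number of these which are due to the extra clock. Put
$$\xi(I)=E(I)-N_\sA(I),\qquad\zeta(I)=E(I)-N_\sB(I)-\tfrac13\big(N_\sB(I)-N_\sC(I)\big)^+.$$

\textbf{Step 1. A good event.} Let $h=\lfloor\kappa/2\rfloor-4$. For a suitable constant $c>0$, the following hold with probability $1-O(n^{-10})$.
\begin{enumerate}[(i)]
\item On every interval $I\subset[0,\theta]$, the count of each Poisson process is within $\ell(1+\sqrt{|I|})$ of its mean.
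\item On every interval $I\subset[0,\theta]$, we have $X_k(I)\ge\frac13D_k(I)-\ell$ for $k=1,4$.
\item For every integer $\phi\in[0,4n]$, with $J_i=(\phi+in,\phi+(i+1)n]$,
$$\sum_{i=0}^{h-1}\big(\zeta(J_{2i})+\xi(J_{2i+1})\big)\le-c\kappa\sqrt n.$$
\end{enumerate}
For (i), apply Bernstein's inequality to the intervals with integer endpoints, and use monotonicity. For (ii), note that under any policy each class $k$ completion is due to the extra clock with probability $1/2$, independently of the past. On the event (i) there are at most $3\theta$ such completions. The inequality is trivial for a run of at most $3\ell$ consecutive completions. By Hoeffding's inequality, it fails for a given longer run with probability at most $e^{-\ell/6}$. For (iii), the summands are i.i.d.\ and do not depend on the policy. After division by $\sqrt n$, they have uniformly bounded exponential moments, and their mean tends to a negative limit by the central limit theorem. So Chernoff's bound gives a failure probability of at most $e^{-c'\kappa}$ for each $\phi$, with $c'>0$.

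Assume that (i)--(iii) hold and that $V(\theta)>n-\sqrt n$. We derive a contradiction for large $n$.

\textbf{Step 2. A chain of busy periods.} Given a station and a time $t>0$, define an interval $I=(t',t]$ as follows. If the station is empty at $t$, take $t'=t$. If it is never empty on $[0,t]$, take $t'=0$. Otherwise take $t'>0$ just before the start of its current busy period, with no Poisson point in between. The station is empty at $t'$ whenever $t'>0$, and every ring of its clock in $I$ completes a job. According to the station, we therefore have
\begin{align*}
G_\sA(t)-G_\sA(t')&=E(I)-N_\sA(I)-X_1(I),\\
G_\sB(t)-G_\sB(t')&=E(I)-N_\sB(I)-X_4(I),\\
G_\sC(t)-G_\sC(t')&=E_1(I)-N_\sC(I).
\end{align*}
Each right-hand side is a sum of centered Poisson counts, which we call the \emph{noise}, minus a nonnegative \emph{loss}. The losses are $X_1(I)$, $X_4(I)$ and $|I|$, respectively.

Start at $t_0=\theta$ with a station $S_1\in\{\sA,\sB\}$ such that $G_{S_1}(\theta)=V(\theta)$. Let $I_i=(t_i,t_{i-1}]$ be the interval defined by station $S_i$ and time $t_{i-1}$. Let $S_{i+1}$ follow $S_i$ in the cyclic order $\sA,\sB,\sC$. Stop at the first index $r$ with $t_r=0$. Put $y_0=V(\theta)$ and $y_i=G_{S_i}(t_i)$. Observe that
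$$G_\sA=Q_4\le G_\sB\mbox{ if $\sA$ is empty},\quad G_\sB=G_\sC\mbox{ if $\sB$ is empty},\quad G_\sC=Q_1\le G_\sA\mbox{ if $\sC$ is empty}.$$
Writing $\Delta_i$ for the increment of $G_{S_i}$ over $I_i$, we obtain
\begin{equation}\label{eq:chain}
y_{i-1}\le G_{S_i}(t_{i-1})=y_i+\Delta_i.
\end{equation}
Call $I_i$ \emph{full} if $1<i<r$ and $S_i\ne\sC$. Let $k=1$ if $S_i=\sA$, and $k=4$ if $S_i=\sB$. A full interval starts with $Q_k=0$ and ends with $Q_k=y_{i-1}$, so
\begin{equation}\label{eq:full}
E_k(I_i)=y_{i-1}+D_k(I_i).
\end{equation}

\textbf{Step 3. The chain is nearly periodic.} Put $R=\kappa\ell\sqrt n$. By (i) and the Cauchy--Schwarz inequality, the absolute noises of at most $20\kappa$ disjoint intervals add up to $O(R)$. So \eqref{eq:chain} gives $y_i\ge n-O(R)$ for $i\le\min(r,20\kappa)$. By \eqref{eq:full} and (i), the full intervals in this range have length at least $n/3$. There are thus at most $3\kappa$ of them, which forces $r<20\kappa$.

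Since $y_r\le n$, it now follows from \eqref{eq:chain} that all the numbers $y_i$ and $G_{S_i}(t_{i-1})$ equal $n+O(R)$, and that the total loss is $O(R)$. In particular, the $\sC$-intervals have total length $O(R)$. By (ii), $D_k(I_i)=O(R)$ on each $\sA$-interval or $\sB$-interval, with $k$ as above. By \eqref{eq:full} and (i), every full interval has length $n+O(R)$. The intervals $I_1$ and $I_r$ have length at most $n+O(R)$, because $E_k(I_i)\le G_{S_i}(t_{i-1})+D_k(I_i)$ whenever $S_i\ne\sC$.

In forward time the stations appear in the cyclic order $\sB,\sA,\sC$. The earliest full $\sB$-interval therefore begins before time $4n$. Let $\phi$ be the integer part of its left endpoint. Starting with this interval, the first $2h$ full intervals are alternately $\sB$-intervals and $\sA$-intervals. Their endpoints are within $O(\kappa R)$ of those of $J_0,\ldots,J_{2h-1}$. They all exist, since $J_{2h-1}$ ends by time $\theta-4n$. Only $O(1)$ other $\sA$-intervals and $\sB$-intervals remain.

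\textbf{Step 4. Summing the increments.} On an $\sA$-interval, $\Delta_i\le\xi(I_i)$. On a full $\sB$-interval, class 3 starts empty, so $D_3(I_i)\le N_\sC(I_i)$. Every ring of $N_\sB$ in $I_i$ completes a job of class 3 or 4, and hence
$$D_4(I_i)\ge\big(N_\sB(I_i)-N_\sC(I_i)\big)^+.$$
By (ii), it follows that $\Delta_i\le\zeta(I_i)+\ell$.

By (i), replacing one of the $2h$ intervals of Step 3 by the corresponding $J_j$ changes $\xi$ or $\zeta$ by $O(\ell\sqrt{\kappa R})$. Each remaining $\sA$-interval or $\sB$-interval has $\Delta_i\le O(\ell\sqrt n)$. Each $\sC$-interval has $\Delta_i\le-|I_i|+2\ell(1+\sqrt{|I_i|})\le O(\ell^2)$. Summing \eqref{eq:chain} and using (iii), we find that
$$V(\theta)\le n-c\kappa\sqrt n+O\big(\ell\sqrt n+\kappa\ell\sqrt{\kappa R}+\kappa\ell^2\big).$$
The error term is $o(\kappa\sqrt n)$. So $V(\theta)<n-\sqrt n$ for large $n$, which is the desired contradiction.
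\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We always have $V(\theta)\le n+E([0,\theta])$. By Lemma \ref{lem:drift} and the Cauchy--Schwarz inequality, there is an $n_0$ such that, for $n\ge n_0$,
$$\Ex\,V(\theta)^2\le n^2-n^{3/2}\le n^2-\theta.$$
Apply this repeatedly, with $\theta$ determined each time by the current value of $V$. Along the resulting times, $V(t)^2+t$ is a supermartingale until $V<n_0$. So the expected time to reach $\{V<n_0\}$ is at most $V(0)^2\le|Q(0)|^2$.

From that set, at most $6n_0$ services are needed to empty the network if no job arrives. While the network is not empty, the total service rate is at least 2. Hence it empties within one unit of time with a probability bounded away from zero. The expectation of $V^2$ after one unit of time is bounded, and therefore so is the expected time to return to $\{V<n_0\}$. Repeated trials show that the expected time to empty from $\{V<n_0\}$ is bounded by a constant.
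\end{proof}

\section{Conclusions}

Under Condition \ref{cond}, the fluid model decides global rate stability for any number of stations. For acyclic routing it also decides global stability in the stronger sense, off a null set of parameters which cannot be removed. Away from that set, and within the distributional assumptions used here, global stability depends on the distributions only through their means. This contrasts with stability under a fixed policy \cite{dhv04}.

Our results do not cover bounded service times. Remark \ref{rem:det} shows that one cannot then have instability from every initial state. We do not know whether instability from some initial state still follows when there are three or more stations. Heavy-tailed distributions are also excluded, because our plans must work whatever the elapsed times are when they start.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
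We use the familiar rate guarantee of fair sharing disciplines (cf.\ \cite{pg94}). Fix a small $\eta>0$ and put $g_k=\lfloor\mu_ku_k/\eta\rfloor+1$. For $nt$ units of time, each server visits its classes cyclically, skipping empty ones. It stays at class $k$ until it has served $g_k$ jobs or the class is empty. This is a plan.

Measure time from the start of the plan, and let $D_k(r)$ be the number of class $k$ completions by time $r$. We work on the event of Lemma \ref{lem:lln}, with $C$ so large that no index beyond $Cn$ is reached by time $nt$. We take $n\ge\eta^{-2}$. The constants in $O(\cdot)$ below do not depend on $\eta$, $n$ or the initial state.

Suppose that class $k$ is nonempty throughout $(r',r)\subset[0,nt]$, and that this interval contains exactly $N$ complete visits to class $k$. Then class $k$ completes at least $g_kN$ jobs in it, and each class $l$ at the same station completes at most $g_l(N+2)$. The server is busy throughout, so
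$$r-r'\le(N+2)\sum_{s(l)=s(k)}m_lg_l+O(\eta n)\le(N+2)\big(\eta^{-1}+|m|\big)+O(\eta n).$$
Consequently,
\begin{equation}\label{eq:rr}
D_k(r)-D_k(r')\ge\mu_ku_k(r-r')-O(\eta n).
\end{equation}

Let $\rho$ be the minimum of $nt$ and the first time at which a class in $B$ is empty. Define the lags
$$d_k=\sup_{r<\rho}\big(\mu_ku_kr-D_k(r)\big)\ge0.$$
Fix $r<\rho$. If class $k$ has not been empty by time $r$, then \eqref{eq:rr} applies with $r'=0$. Otherwise $k\notin B$, and we let $r'$ be the supremum of the times up to $r$ at which it is empty. All jobs which entered class $k$ before $r'$ have left it by then. Hence
$$D_k(r')\ge\alpha_kr'+\sum_lP_{lk}D_l(r')-O(\eta n)\ge\mu_ku_kr'-\sum_lP_{lk}d_l-O(\eta n),$$
where we used \eqref{eq:straight} and $x_k=y_k=0$. Adding \eqref{eq:rr}, we conclude in both cases that $d\le P'd+O(\eta n)$. Since $(I-P')^{-1}$ has nonnegative entries, $d=O(\eta n)$.

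Now let $k\in B$ and $r<\rho$. We have $\sum_{s(l)=s(k)}m_lD_l(r)\le r+O(\eta n)$ and $\sum_{s(l)=s(k)}u_l=1$. The lower bounds for the other classes at this station then give $D_k(r)\le\mu_ku_kr+O(\eta n)$. Using the lower bounds once more for the inflow to class $k$, and then \eqref{eq:straight}, we get
$$Q_k(r)\ge nx_k+\frac rt(y_k-x_k)-O(\eta n).$$
This extends to $r=\rho$, as $Q_k$ falls by at most one at a time. The right-hand side is at least $n\min(x_k,y_k)-O(\eta n)$, which is positive for small $\eta$. So $\rho=nt$. If $\eta$ is also small in terms of $\epsilon$, then $Q(nt)\ge(1-\epsilon)ny$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Since $\lambda>0$, we can number the classes so that each class $k$ has either $\alpha_k>0$ or $P_{lk}>0$ for some $l<k$. We prove the assertion for the classes $1,\ldots,k$, and for all integers $N$, by induction on $k$. For $k=0$ there is nothing to prove.

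First run a plan which puts $N'$ jobs in each of the classes $1,\ldots,k-1$ with probability bounded away from zero. Suppose that it succeeds. Continue for $h$ more units of time with a nonpreemptive non-idling policy which, if $\alpha_k=0$, gives class $l$ priority at its station. The constants $h$ and $N'$ are chosen below. Call a service \emph{fresh} if it has not begun at the start of this period, and consider three events.
\begin{enumerate}[(i)]
\item The first fresh service time of class $k$ exceeds $h$.
\item If $\alpha_k>0$: at least $N+1$ jobs arrive to class $k$ from outside during the period. If $\alpha_k=0$: the service in progress at station $s(l)$ and the first $N+1$ fresh services of class $l$ take at most $h$ in total, and those $N+1$ jobs are routed to class $k$.
\item For each class $i<k$, the first $N'-N-1$ fresh service times add up to more than $h$.
\end{enumerate}
By Condition \ref{cond}(a), we can fix $h$ so that the probability of (ii) is bounded away from zero, uniformly in the state. Event (i) is independent of (ii), and it has positive probability by Condition \ref{cond}(b). The probability of (iii) tends to one as $N'\to\infty$. So for large $N'$, all three events occur with probability bounded away from zero.

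On (iii), each class $i<k$ keeps more than $N$ jobs throughout the period. By (ii), at least $N+1$ jobs then enter class $k$. By (i), at most one job leaves it. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
The argument is a standard one from negative dynamic programming \cite{str66}. Consider the non-idling policies which change their choices only at arrivals and service completions. Let $f(z)$ be the supremum, over these policies, of the probability that the network never empties when $Q(0)=z$. The policy of Theorem \ref{thm:main} is of this kind, since it is nonpreemptive. If $f$ were identically zero, then the network would be empty at arbitrarily late times under that policy. So $f(z^*)>0$ for some $z^*$.

For $z\ne0$, let $p_a(z,\cdot)$ be the law of $Q$ after the next arrival or completion, when the non-idling choice of classes is $a$. Conditioning on that event gives
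$$f(z)\le\max_a\sum_{z'}p_a(z,z')f(z').$$
There are finitely many choices $a$, and we use a maximizing one in each state. Under this policy, $f(Q)$ observed at arrivals and completions, and stopped when the network empties, is a submartingale with values in $[0,1]$. Since $f(0)=0$, the network started from $z^*$ never empties with probability at least $f(z^*)$. From every state the network empties with positive probability. Hence, almost surely on the event that it never empties, each state is visited finitely often, and $|Q(t)|\to\infty$.
\end{proof}

\end{document}
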